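\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\gsc}{\gamma_{\rm sc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}

\title{A short proof of the limit theorem for the\\
octahedron recurrence with GUE boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

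\begin{document}
\maketitle

\begin{abstract}
Narayanan proved that the tropical octahedron recurrence on a lattice
tetrahedron, started from a GUE double hive, has a deterministic uniform
scaling limit given by a surface-tension variational problem. We give a
short proof of this theorem, including the variational formula. Each
value of the recurrence is the largest weight of a family of disjoint
paths in a planar network. Averaging two ways of adding up that weight
gives a formula in terms of height functions. We let the heights take
real values, and find the limit of the resulting linear program by
compactness and the ergodic theorem. The only local random-matrix input
is the convergence of the GUE minors, at a fixed energy, to the bead
process.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathsf S_n$ be the set of $x=(x_0,\dots,x_4)\in\Z_{\ge0}^5$ with
sum $n$. We name faces by their vertices, so that $1234$ is the
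tetrahedron $x_0=0$. The \emph{tropical octahedron recurrence} is the
relation
\begin{equation}\label{eq:oct}
 h_{ik}+h_{jl}=\max\{h_{ij}+h_{kl},\ h_{il}+h_{jk}\},
 \qquad i<j<k<l,
\end{equation}
where $h_{ij}=h(y+e_i+e_j)$ and $y\in\mathsf S_{n-2}$. Inside the
tetrahedron $ijkl$ it determines $h$ from its values on the faces $ijk$
and $ikl$. This computation is called a \emph{sweep}. A function on a
triangular face is a \emph{hive} if
\begin{equation}\label{eq:hive}
 h_{ij}+h_{ik}\ge h_{ii}+h_{jk}
 \qquad\text{for distinct vertices $i,j,k$ of the face.}
\end{equation}

Narayanan \cite{Nar26} found the scaling limit of the recurrence on
$1234$ for GUE initial data. Our purpose is to prove his theorem, with
the same variational formula, by a much shorter route.

\subsection*{The field and its GUE realization}

Fix $\ell_1,\ell_2,\ell_3>0$. Let $M_1,M_2,M_3$ be independent infinite
GUE arrays with entries of variance one. Write $M^{[j]}$ for the leading
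$j\times j$ minor of $M$, and put $X_r=\ell_r\sqrt n\,M_r^{[n]}$. Let
$\lambda^r_{1,j}\ge\dots\ge\lambda^r_{j,j}$ be the eigenvalues of
$X_r^{[j]}$. The three \emph{panels} of the fan $012\cup023\cup034$
consist of the points
\[
 [i,j]_r=(n-j)e_0+(j-i)e_r+ie_{r+1},\qquad 0\le i\le j\le n,
 \quad r=1,2,3.
\]
On the fan put
\begin{equation}\label{eq:H}
 H([i,j]_r)=\sum_{s<r}\tr X_s^{[j]}+\sum_{q\le i}\lambda^r_{q,j}.
\end{equation}
Sweeping $0123$, $0134$ and $1234$ in turn produces a random field $O_n$
on $1234$. In \cite{Nar26} a multiple of $x_0(n-x_0)$ is added to $H$.
That term contributes equally to the three sums in \eqref{eq:oct} and
vanishes on $1234$, so it does not change $O_n$.

The field also has an intrinsic description. For a pair of hives on
$123\cup134$ that vanishes at $ne_1$, let $\tau_1,\dots,\tau_4\in\R^n$
be the lists of increments along the edges $12,23,34,14$. Let
$V(\tau)=\prod_{i<j}(\tau_i-\tau_j)$. The Gibbs law of \cite{Nar26},
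with its four auxiliary Gelfand--Tsetlin patterns integrated out, has
density proportional to
\begin{equation}\label{eq:gibbs}
 V(\tau_4)\prod_{r=1}^3V(\tau_r)\exp\bigl(-|\tau_r|^2/(2n\ell_r^2)\bigr)
\end{equation}
on the cone of such pairs.

\begin{proposition}\label{prop:gibbs}
The restriction of $O_n$ to $123\cup134$ has density \eqref{eq:gibbs}.
Hence $O_n$ has the law of the field obtained by sweeping $1234$ from
the Gibbs double hive.
\end{proposition}

\subsection*{The uniform variational limit}

Let $\mathsf T=\{p\in\R_{\ge0}^4:\sum p_i=1\}$. Define $\mathcal F_n$ on
$\mathsf T$ by $\mathcal F_n(v/n)=n^{-2}O_n(v)$ at lattice points. Give
the center of each octahedral cell the mean of its six vertex values,
and interpolate linearly on the resulting simplices. For an interior
rational point $p$ put
\begin{equation}\label{eq:Phi}
 \Phi(p)=\sup_{f\in\A(p)}\mathcal S_p(f).
\end{equation}
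Here $\A(p)$ is a compact convex set of height functions on three
polygons glued along two seams. The functional $\mathcal S_p$ is the sum
of a surface-tension term, a seam term and a constant. Both are those of
\cite{Nar26}, and are defined in Sections~\ref{sec:setup}
and~\ref{sec:terms}.

\begin{theorem}[Main theorem of \cite{Nar26}]\label{thm:main}
The supremum in \eqref{eq:Phi} is attained. The function $\Phi$ has a
unique Lipschitz extension to $\mathsf T$, and
\[
 \sup_{p\in\mathsf T}|\mathcal F_n(p)-\Phi(p)|\longrightarrow0
 \qquad\text{in probability.}
\]
In particular $n^{-2}O_n(v_n)\to\Phi(p)$ in probability whenever
$v_n/n\to p\in\mathsf T$.
\end{theorem}

The proof in \cite{Nar26} obtains a tiling formula for $O_n$ from the
theory of cluster algebras. It then analyzes the best tiling using
fixed-index estimates for GUE minors \cite{Tao}, Fefferman's
quantitative differentiation, Klartag's bound in the KLS problem, and
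several patching lemmas. We need none of these.

Two observations replace them. First, the tiling formula can be read off
a single determinant. Second, the weight of a tiling is an affine
function of its height, and real-valued heights give the same maximum as
integer ones. Real heights can be averaged. The expected optimizer is
then itself an admissible height, and its limit gives the upper bound.
For the lower bound we sample a continuum height on the lattice and
re-optimize it in boxes of fixed size. The boundary values of the boxes
are kept, so nothing has to be patched.

\subsection*{Dependence on earlier work}

The theorem, the functional and the formula of Theorem~\ref{thm:exact}
are due to Narayanan \cite{Nar26}, who built on the two-source theory of
\cite{NST,Nar25}. The argument for Proposition~\ref{prop:gibbs}, and the
idea of deriving the Lipschitz bound from hive inequalities, also come
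from \cite{NST,Nar26}. No lemma of these three papers is assumed. We do
not reprove the results of \cite{Nar26} on denominator vectors and
$g$-vectors, which are not part of Theorem~\ref{thm:main}.

Determinants of flags as solutions of the octahedron recurrence appear
in Fock and Goncharov \cite{FG}. Planar networks were applied to hives
by Alekseev, Podkopaeva and Szenes \cite{APS}. The closest precedent for
Step~I is the work of Alekseev, Berenstein, Gurenkova and Li
\cite{ABGL}. They show that multipath weights in three concatenated
networks satisfy \eqref{eq:oct} under Gelfand--Tsetlin conditions. We
prove the version we need.

Section~\ref{sec:hom} adapts standard ideas of stochastic
homogenization. For stationary formulas for an effective energy see
Duerinckx and Gloria \cite{DG}. For lower bounds through
shift-invariant limit laws see Berlyand, Sandier and Serfaty \cite{BSS}.
Variational principles for random height functions go back to Cohn,
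Kenyon and Propp \cite{CKP}; a version in a random environment is in
\cite{KMT}.

Besides the Lindstr\"om--Gessel--Viennot lemma \cite{GV} and the ergodic
theorem, we quote three sets of published facts.

\begin{itemize}
\item[(A)] \emph{Hives} \cite[\S5]{KTW}. A sweep maps pairs of real
hives on its two input faces bijectively to pairs of hives on the other
two faces. If the input faces are hives, then \eqref{eq:hive} holds for
every unit rhombus in the tetrahedron.

\item[(B)] \emph{Global facts on the GUE} \cite{AGZ,Bar}. The spectrum
of $M^{[j]}/\sqrt j$ obeys the semicircle law, with density
$\varrho(E)=\sqrt{4-E^2}/(2\pi)$. Its extreme points converge to $\pm2$
in every $L^q$, $q<\infty$. The eigenvalues of $M^{[n]}$ have density
proportional to $V(\tau)^2e^{-|\tau|^2/2}$. Given these eigenvalues
$\tau$, those of the minors are uniform on the polytope of interlacing
(Gelfand--Tsetlin) patterns, whose volume is a constant times $V(\tau)$.

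\item[(C)] \emph{The bead process}
\cite[Theorem~1.3, Corollary~1.4]{ANvM}, \cite[Theorems~1 and~2]{Bou}.
Fix $E\in(-2,2)$. As $j\to\infty$, the point sets
$\sqrt j\,(\operatorname{spec}M^{[j+k]}-E\sqrt j)$, $k\in\Z$, converge
jointly in law to a point process $\mathcal B_E$ on $\Z\times\R$. It is
translation invariant, each line is a sine process of intensity
$\varrho(E)$, and consecutive lines interlace strictly. Up to a dilation
of $\R$ and reflections, $\mathcal B_E$ is determinantal with kernel
\[
 \mathcal J(k,\xi)=\pm\frac1{2\pi}\int
 e^{-\mathrm i\xi\phi}
 \Bigl(\tfrac E2+\mathrm i\phi\sqrt{1-\tfrac{E^2}4}\Bigr)^k d\phi .
\]
The sign is $+$ and the domain is $|\phi|\le1$ if $k\ge0$. The sign is
$-$ and the domain is $|\phi|>1$ if $k<0$.
\end{itemize}

\subsection*{Organization}

Part~I is deterministic and proves the exact formula. Part~II starts
with the functional and the proof of Proposition~\ref{prop:gibbs}. It
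then finds the local limit of the weights, homogenizes the linear
program, and proves Theorem~\ref{thm:main}, first at rational points and
then uniformly.

\part{The exact formula}

\section{Setup, terminology, and the formula}\label{sec:setup}

In this part $X_1,X_2,X_3$ are arbitrary $n\times n$ Hermitian matrices.

\paragraph{Heights.}
Triangulate the plane by the edges from each $z\in\Z^2$ to $z+(1,0)$,
$z+(0,1)$ and $z+(1,1)$. A function $u$ assigns to these three edges the
components of
\[
 \mu[u](z)=\bigl(u(z)-u(z+(1,0)),\ \ u(z)-u(z+(0,1)),\ \
                 1+u(z+(1,1))-u(z)\bigr).
\]
These numbers add up to $1$ around each elementary triangle. On a simply
connected domain, every edge function with this property is $\mu[u]$ for
some $u$, unique up to a constant. A \emph{height} on a union of
elementary triangles is a real function with $\mu[u]\ge0$ on all its
edges. Integer heights encode lozenge tilings: the edges with $\mu=1$
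are the short diagonals of the lozenges.

A Lipschitz function $f(I,J)$ on a polygon is a \emph{continuum height}
if its \emph{slope}
\[
 \mu[f]=(-\partial_If,\ -\partial_Jf,\ 1+\partial_If+\partial_Jf)
\]
lies almost everywhere in $K=\{s\in\R_{\ge0}^3:s_1+s_2+s_3=1\}$. We pass
between the two notions by sampling $nf(\cdot/n)$ on the lattice and by
linear interpolation on elementary triangles.

Every constraint on a height bounds a difference of two values by $0$ or
$1$. So convex combinations, maxima and minima of heights are heights,
and so is the pointwise median $\med(u,u',u'')$ of three heights. Also,
if $u$ is a height, then
\begin{equation}\label{eq:round}
 \lfloor u+t\rfloor\ \text{is an integer height for each }t\in[0,1),
 \qquad u=\int_0^1\lfloor u+t\rfloor\,dt .
\end{equation}

\paragraph{The region.}
Let $p=(\alpha,\beta,\gamma,\delta)$ be interior to $\mathsf T$. Inside
the triangle $0\le I\le J\le1$ define
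\begin{align*}
 R_1&=\{I\ge\beta,\ J-I\le\alpha\},&
 U_1&=\min\{1-J,\ \gamma+\delta\},\\
 R_2&=\{J-I\ge\beta\ \text{or}\ I\ge\gamma\},&
 U_2&=\min\{1-J,\ \delta+(\gamma-I)_+\},\\
 R_3&=\{J-I\ge\gamma,\ I\le\delta\},&
 U_3&=\min\{1-J,\ \delta-I\}.
\end{align*}
Put $\beta_1=\beta$ and $\beta_2=\gamma$. For $r=1,2$, the $r$th
\emph{seam} identifies $(J,J)\in R_r$ with $(0,J)\in R_{r+1}$ for
$\beta_r\le J\le1$. The remaining sides form the \emph{outer boundary}.
Let $\A(p)$ be the set of triples $f=(f_1,f_2,f_3)$ of continuum heights
on $R_1,R_2,R_3$ that agree across the seams and equal $U$ on the outer
boundary. It is convex, and compact in the uniform norm.

Suppose that $v=np=(a,b,c,d)$ is a lattice point, and put $b_1=b$,
$b_2=c$. Let $\A_n(p)$ be the set of triples of heights on
$nR_1,nR_2,nR_3$ that agree across the seams and equal $nU(\cdot/n)$ on
the outer boundary.

\paragraph{The weights.}
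In panel $r$, the interlacing gaps are
\begin{equation}\label{eq:gaps}
\begin{aligned}
 g_2(i,j)&=\lambda^r_{i,j}-\lambda^r_{i+1,j+1}&&(1\le i\le j<n),\\
 g_3(i,j)&=\lambda^r_{i+1,j+1}-\lambda^r_{i+1,j}&&(0\le i<j<n).
\end{aligned}
\end{equation}
They are nonnegative, and we set them to zero outside these ranges. Use
$\omega_{n,r}=\frac12(0,g_2,g_3)$ as costs on the three edges based at
each point. For $u\in\A_n(p)$, put
$\theta_{r,k}=u_{r+1}(0,k-1)-u_{r+1}(0,k)\in[0,1]$ and define
\begin{align*}
 C_{n,r}(u_r)&=\sum_{\text{edges $e$ of }nR_r}
       \omega_{n,r}(e)\,\mu[u_r](e),\\
 B_n(u)&=\frac12\sum_{r=1}^2\sum_{k=b_r+1}^n
   \bigl(\theta_{r,k}\lambda^{r+1}_{1,k}
        -(1-\theta_{r,k})\lambda^r_{k,k}\bigr),\\
 D_n&=\frac12\Bigl(\tr X_1+\tr X_2+\sum_{i\le n-a}\lambda^1_{i,n}
        +\sum_{i\le d}\lambda^3_{i,n}\Bigr).
\end{align*}

\begin{theorem}[Exact formula]\label{thm:exact}
For every interior lattice point $v=np$ of $1234$,
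\[
 O_n(v)=D_n+\max_{u\in\A_n(p)}
   \Bigl\{B_n(u)-\sum_{r=1}^3C_{n,r}(u_r)\Bigr\}.
\]
\end{theorem}

\section{Step I: Disjoint paths}

\paragraph{Goal of Step I.}
We solve the recurrence on all of $\mathsf S_n$ by one last-passage
problem.

\medskip
Take vertices $\nu_r(i,k)$ for $r=1,2,3$ and $1\le i\le k\le n$. Give
them the weights
\[
 \lambda^r_{i,k}-\lambda^r_{i,k-1},\qquad
 \text{where }\lambda^r_{k,k-1}:=0.
\]
We call $k$ the \emph{level}, and the vertices $o_r(k)=\nu_r(k,k)$
\emph{ports}. Add further ports $o_0(1),\dots,o_0(n)$ of weight zero.
The horizontal arcs are
\[
 o_{r-1}(k)\to\nu_r(1,k)\to\nu_r(2,k)\to\dots\to\nu_r(k,k),
\]
and the descending arcs are $\nu_r(i,k)\to\nu_r(i,k-1)$ for $i<k$. See
Figure~\ref{fig:net}. The weight of a path is the sum of its vertex
weights.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.8cm]
\foreach \k in {1,2,3}{
  \draw (0,\k)--(6+\k,\k);
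  \node[left=3pt] at (0,\k) {$o_0(\k)$};}
\foreach \r in {0,3,6}{
  \draw (\r+1,3)--(\r+1,1) (\r+2,3)--(\r+2,2);
  \foreach \i/\k in {1/2,1/3,2/3}{\fill (\r+\i,\k) circle (2pt);}
  \foreach \k in {1,2,3}{\filldraw[fill=white] (\r+\k,\k) circle (2.5pt);}}
\foreach \k in {1,2,3}{\filldraw[fill=white] (0,\k) circle (2.5pt);}
\end{tikzpicture}
\caption{The network for $n=3$. Arcs point right or down. Ports are
hollow.}
\label{fig:net}
\end{figure}

For $x\in\mathsf S_n$, let $W(x)$ be the largest total weight of a
family of vertex-disjoint paths from the sources
$o_0(1),\dots,o_0(n-x_0)$ to the sinks
\[
 o_{s-1}(1),\dots,o_{s-1}(x_s),\qquad s=1,2,3,4.
\]

\begin{proposition}\label{prop:paths}
The function $W$ is finite, satisfies \eqref{eq:oct} throughout
$\mathsf S_n$, and equals $H$ on the fan. In particular $W=O_n$ on
$1234$.
\end{proposition}

\begin{proof}
For now set $W=-\infty$ if no family exists.

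\emph{Initial values.} Let $x=[i,j]_r$. In each panel $s<r$, the $j$
paths join levels $1,\dots,j$ to the same levels. They are therefore
horizontal, and collect $\tr X_s^{[j]}$. In panel $r$, the $i$ remaining
paths join levels $j-i+1,\dots,j$ to $o_r(1),\dots,o_r(i)$. This is
possible: the $q$th path runs horizontally to column $q$ and then
descends. Any such family stays in $\{\nu_r(q,k):q\le i,\ k\le j\}$. A
path entering at level $k$ has $k$ vertices in the panel, so by counting
the family fills this set. Its weight telescopes to
$\sum_{q\le i}\lambda^r_{q,j}$. Thus $W=H$ on the fan.

\emph{The recurrence.} For $t>0$ and $r=0,\dots,3$, let $G_r(k,l)$ be the
sum of $e^{t\cdot\text{weight}}$ over paths from $o_0(k)$ to $o_r(l)$.
Let $\Delta(x)$ be the determinant of the $n\times n$ matrix with five
blocks of columns. Block $0$ holds the first $x_0$ columns of the
antidiagonal permutation matrix. For $s\ge1$, block $s$ holds the first
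$x_s$ columns of $G_{s-1}$.

Expand along block $0$. Up to a sign depending only on $x_0$, this
leaves the minor whose rows are the sources and whose columns are the
sinks. Disjoint paths keep their vertical order, and those that stop in
a column of ports are the lowest ones there. So only the identity
permutation occurs in the Lindstr\"om--Gessel--Viennot lemma. The minor
is therefore the sum $Z(x)$ of $e^{t\cdot\text{weight}}$ over the
families that define $W(x)$.

Fix $y\in\mathsf S_{n-2}$. Let $Y$ be the list of its $n-2$ columns, let
$w_s$ be the next column of block $s$, and put $N_s=\sum_{s'>s}y_{s'}$.
For $i<j$,
\[
 \Delta(y+e_i+e_j)=(-1)^{N_i+N_j}[ij],\qquad [ij]:=\det(Y,w_i,w_j).
\]
The Pl\"ucker relation is $[ik][jl]=[ij][kl]+[il][jk]$. When it is
written in terms of $Z$, all three products acquire the same sign. Hence
$Z_{ik}Z_{jl}=Z_{ij}Z_{kl}+Z_{il}Z_{jk}$. Apply $t^{-1}\log$ and let
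$t\to\infty$ to get \eqref{eq:oct} for $W$.

By induction along the sweeps, $W$ is finite on $1234$ and equals $O_n$
there. If $x_0>0$, then $W(x)$ is such a value for the minors of size
$n-x_0$, so it is finite too.
\end{proof}

\section{Step II: From paths to heights}

\paragraph{Goal of Step II.}
We encode the families by heights, remove their forced parts, and add up
their weights.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{The bijection.} Given a family of disjoint paths, label the edges
of the triangle $0\le i\le j\le n$ in panel $r$ by
\begin{align*}
 \mu_1(i,j)&=\1\{\text{the arc }\nu_r(i+1,j+1)\to\nu_r(i+1,j)
                 \text{ is used}\},\qquad \mu_1(i,n)=0,\\
 \mu_2(i,j)&=\1\{\text{the horizontal arc into }\nu_r(i+1,j+1)
                 \text{ is used}\},\\
 \mu_3(i,j)&=\1\{\nu_r(i+1,j+1)\text{ is not used}\}.
\end{align*}
A used vertex has one used incoming arc and, unless it is a port, one
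used outgoing arc. These two rules say exactly that $\mu$ sums to $1$
around the two kinds of elementary triangle. So families crossing panel
$r$ correspond bijectively to integer heights $u_r$ that vanish on the
row $j=n$. Here $u_r(0,k)$ counts the paths that enter the panel above
level $k$, and $u_r(k,k)$ counts those that reach its ports above level
$k$.

Put $n_1=c+d$ and $n_2=d$. The sources and sinks for $v$ impose
precisely the conditions
\begin{equation}\label{eq:sides}
\begin{gathered}
 u_1(0,k)=n-\max\{k,a\},\qquad u_3(k,k)=(d-k)_+,\\
 u_r(k,k)=n_r+b_r-k,\quad u_{r+1}(0,k)=n_r\qquad(k\le b_r),\\
 u_r(k,k)=u_{r+1}(0,k)\qquad(k\ge b_r).
\end{gathered}
\end{equation}
Every height that vanishes on the top row satisfies
\[
 \max\{0,\ u(0,j-i)-i\}\le u(i,j)\le\min\{u(i,i),\ n-j\}.
\]
With \eqref{eq:sides}, this forces the following values.
\[
\begin{array}{c|c|c|c}
 \text{panel}&\text{polygon}&u&(\mu_2,\mu_3)\\ \hline
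 1&j-i\ge a&n-j&(1,0)\\
 1&i\le b,\ j-i\le a&b+c+d-i&(0,0)\\
 2&i\le c,\ j-i\le b&c+d-i&(0,0)\\
 3&i\le d,\ j-i\le c&d-i&(0,0)\\
 3&i\ge d&0&(0,1)
\end{array}
\]
These five polygons make up the complements of the $nR_r$, and the
forced values agree with $nU(\cdot/n)$ on the outer boundary.
Conversely, an integer element of $\A_n(p)$, extended by the table,
satisfies \eqref{eq:sides}. So the families defining $W(v)$ correspond
bijectively to the integer elements of $\A_n(p)$.

\emph{The weight.} We add up the weight collected in panel $r$ in two
ways, dropping the superscript $r$. First, the weights of all vertices
of the panel sum to $\tr X_r$. Subtracting the unused vertices gives
\begin{equation}\label{eq:first}
 \tr X_r-\sum_k\lambda_{k,k}\,\mu_3(k-1,k-1)-\sum_z g_3(z)\mu_3(z).
\end{equation}
Second, follow a path that enters at level $k_0$. At $\nu_r(i,k)$,
consider the weight collected so far in this panel, plus
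$\lambda_{i,k-1}$. This quantity starts at $\lambda_{1,k_0}$. It is
unchanged by a descent. It drops by $g_2(i,k-1)$ on the step from
$\nu_r(i,k)$ to $\nu_r(i+1,k)$. At the port it equals the weight
collected. Summing over the paths gives
\begin{equation}\label{eq:second}
 \sum_k\lambda_{1,k}\,\mu_2(0,k-1)-\sum_z g_2(z)\mu_2(z).
\end{equation}

Average \eqref{eq:first} and \eqref{eq:second}, and sum over $r$. On the
$r$th seam, $\theta_{r,k}$ equals $\mu_2(0,k-1)$ in panel $r+1$ and
$1-\mu_3(k-1,k-1)$ in panel $r$. So the edges of the $nR_r$ contribute
$B_n(u)-\sum_rC_{n,r}(u_r)$. Edges on the outer boundary have $\mu=0$.

Among the forced polygons only the first and the last contribute. In the
first, \eqref{eq:second} telescopes along each diagonal $j-i=m$,
$a\le m<n$, to $\lambda^1_{n-m,n}$. In the last, the two sums in
\eqref{eq:first} telescope along each column $i\ge d$ to
$-\lambda^3_{i+1,n}$. Together with the three traces, and the factor
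$\frac12$, these terms add up to $D_n$.

This proves the formula with the maximum taken over integer heights. The
expression is affine in $u$, and the rounding \eqref{eq:round} preserves
$\A_n(p)$. So the maximum over real heights is the same.
\end{proof}

\part{The variational limit}

\section{Terminology and the functional}\label{sec:terms}

We return to GUE matrices, and first dispose of the intrinsic law.

\paragraph{Large gaps.}
Adding $\kappa x_0(n-x_0)$ to $h$ increases the slack in \eqref{eq:hive}
by $2\kappa$ when $i=0$, and leaves it unchanged otherwise. On a face
containing the vertex $0$, the inequalities with $i\ne0$ say that the
increments along the rows of constant $x_0$ interlace. For $H$ they read
$g_2,g_3\ge0$. So interlacing holds if and only if
$h+\kappa x_0(n-x_0)$ is a hive for all large $\kappa$. In particular,
by (A), $O_n$ satisfies \eqref{eq:hive} for every unit rhombus of
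$1234$.

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
By \eqref{eq:H}, the $\lambda^r_{i,j}$ are linear coordinates for the
functions on the fan that vanish on the edge $01$. By (B), their density
on the interlacing cone is proportional to the product over $r$ in
\eqref{eq:gibbs}.

Each step of the first two sweeps replaces one coordinate $t$ by $t'-t$,
where $t'$ depends only on the other coordinates. So these sweeps
preserve Lebesgue measure. They also leave the edges $01,12,23,34$
untouched. By (A) and the paragraph above, they map the cone onto the
set of functions that vanish on $01$, are hives on $123$ and $134$, and
have interlacing increments on $014$. These increments form a pattern
with top row $\tau_4$. Integrating it out gives the factor $V(\tau_4)$.
\end{proof}

\paragraph{The local costs.}
Mark a bead $\xi_{0,0}$ on line $0$ of $\mathcal B_E$. Label the other
beads so that $\xi_{i,j}$ is on line $j$ and
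$\xi_{i,j+1}>\xi_{i,j}>\xi_{i+1,j+1}$. The formulas \eqref{eq:gaps},
with $\xi$ in place of $\lambda$, define a field $g=(g_2,g_3)$ on
$\Z^2$. Let $\Pi_E$ be its Palm law. That is, $\varrho(E)\Pi_E[\Psi]$ is
the expected sum of $\Psi(g)$ over all choices of the marked bead in
$[0,1]$.

Define $\gsc:[0,1]\to[-2,2]$ by $\int_{\gsc(t)}^2\varrho=t$. For
$x=(I,J)$ with $0<I<J<1$, let $P_{r,x}$ be the law of
\[
 \omega=\frac{\ell_r}{2\sqrt J}\,(0,g_2,g_3),\qquad g\sim\Pi_{\gsc(I/J)}.
\]

\paragraph{Surface tension.}
Let $P$ be the law of a stationary field $\omega:\Z^2\to\R_{\ge0}^3$ of
finite mean. For $s\in K$ define
\begin{equation}\label{eq:sigma}
 \sigma(P,s)=\inf\ \E[\omega(0)\cdot\mu(0)].
\end{equation}
The infimum runs over jointly stationary pairs $(\omega,\mu)$ such that
$\omega\sim P$, $\mu=\mu[u]$ for a random height $u$ on $\Z^2$, and
$\E\mu(0)=s$.

The choice $\mu\equiv s$ shows that $0\le\sigma\le\E|\omega(0)|$, where
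$|\cdot|$ is the $\ell^1$ norm. Mixing two pairs shows that $\sigma$ is
convex in $s$. Since $\mu$ is bounded and $\omega\ge0$, tightness and
Fatou's lemma show that the infimum is attained and that $\sigma$ is
lower semicontinuous in $(P,s)$.

\paragraph{The functional.}
For $f\in\A(p)$ put $\theta_r(J)=-\partial_Jf_{r+1}(0,J)$, and define
\begin{align*}
 \mathcal S_p(f)&=-\sum_{r=1}^3\int_{R_r}\sigma(P_{r,x},\mu[f_r](x))\,dx
     +S_{\rm seam}(f)+S_{p,0},\\
 S_{\rm seam}(f)&=\sum_{r=1}^2\int_{\beta_r}^1
   \bigl(\ell_{r+1}\theta_r(J)+\ell_r(1-\theta_r(J))\bigr)\sqrt J\,dJ,\\
 S_{p,0}&=\frac{\ell_1}2\int_0^{1-\alpha}\gsc(t)\,dt
          +\frac{\ell_3}2\int_0^\delta\gsc(t)\,dt .
\end{align*}
Here $dx=dI\,dJ$. The functional $\mathcal S_p$ is concave.

To compare with \cite{Nar26}, put $F_r=2-\alpha-I-J-3f_r$. The
derivatives of $F_r$ along $(-1,0)$, $(0,-1)$ and $(1,1)$ are
$1-3\mu_k[f_r]$, $k=1,2,3$. On the seams
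$F_{r+1}(0,J)=F_r(J,J)+J$. On each outer side the $\mu_k$ in the
direction of that side vanishes, and $F_1(1-\alpha,1)=0$. Thus
$f\mapsto F$ maps $\A(p)$ onto the space
$\operatorname{AHT}(\mathsf R_p)$ of \cite{Nar26}. The seam slope there
is $3\theta_r-1$, so the seam terms agree, and the constants are the
same. The surface tension in \cite{Nar26} is defined by a finite-volume
limit. We prove that it equals \eqref{eq:sigma} in
Corollary~\ref{cor:finite} and Remark~\ref{rem:same}.

\section{The local limit of the costs}

Let $\Omega$ be a polygon, and let $n\to\infty$ through values for which
$n\Omega$ is a union of elementary triangles. Let $z_n$ be a uniform
lattice point of $n\Omega$, independent of everything else. Fields on
$\Z^2$ carry the product topology.

\begin{definition}
Random fields $\omega_n:\Z^2\to\R_{\ge0}^3$ are \emph{locally ergodic}
on $\Omega$, with limit $(P_x)$, if:
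\begin{enumerate}
\item[(i)] $(z_n/n,\ \omega_n(z_n+\cdot))$ converges in law to
$(x,\omega)$, where $x$ is uniform in $\Omega$ and $\omega\sim P_x$
given $x$;
\item[(ii)] the variables $|\omega_n(z_n)|$ are uniformly integrable;
\item[(iii)] $P_x$ is stationary and ergodic for almost every $x$.
\end{enumerate}
\end{definition}

Only an average over the index $z_n$ is required. This is why
convergence at a fixed energy is enough.

\begin{lemma}\label{lem:local}
For rational $p$, the fields $\omega_{n,r}$ are locally ergodic on $R_r$
with limit $(P_{r,x})$.
\end{lemma}

\begin{proof}
It suffices to treat the full triangle $0\le I\le J\le1$.

(i) Fix a row $j$. Let $E_i$ be the $i$th largest eigenvalue of
$M_r^{[j]}/\sqrt j$. Let $g^{(i)}$ be the gap field of the minors of
$M_r$, seen from $(i,j)$ and multiplied by $\sqrt j$. For a continuous
function $\Psi$ with values in $[0,1]$,
\[
 \frac1j\sum_{i=1}^j\Psi(E_i,g^{(i)})
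 =\int_\R\ \sum_{i:\ j(E_i-E)\in[0,1]}\Psi(E_i,g^{(i)})\,dE .
\]
The gaps seen from a bead are almost surely continuous functions of the
configuration. So by (C), for fixed $E\in(-2,2)$ the integrand converges
in law to the corresponding sum over the beads of $\mathcal B_E$ in
$[0,1]$ on line $0$. Fatou's lemma gives
\[
 \liminf_{j\to\infty}\ \E\,\frac1j\sum_{i}\Psi(E_i,g^{(i)})
 \ge\int_{-2}^2\Pi_E[\Psi(E,\cdot)]\,\varrho(E)\,dE .
\]
The same bound for $1-\Psi$ turns this into convergence.

For uniform $i$, the semicircle law gives $E_i-\gsc(i/j)\to0$ in
probability. Hence $(i/j,g^{(i)})$ converges in law to $(t,g)$, with $t$
uniform and $g\sim\Pi_{\gsc(t)}$. The gaps of $X_r$ are
$\ell_r\sqrt{n/j}\,g^{(i)}$. Averaging over $j$ gives (i).

(ii) The gaps in row $j$ sum to
$\lambda^r_{1,j+1}-\lambda^r_{j+1,j+1}$. By (B),
\[
 n^{-2}\sum_z\E|\omega_{n,r}(z)|\longrightarrow\int_0^12\ell_r\sqrt J\,dJ.
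\]
Under $\Pi_E$, the sum $g_2(0)+g_3(0)$ is the distance to the next bead
on line $0$, which has mean $1/\varrho(E)$. So the mean of $|\omega(0)|$
under $P_{r,x}$ integrates over $0<I<J$ to
\[
 \int_0^J\frac{\ell_r\,dI}{2\sqrt J\,\varrho(\gsc(I/J))}=2\ell_r\sqrt J.
\]
Thus the nonnegative variables $|\omega_{n,r}(z_n)|$ converge in law and
their means converge to the mean of the limit. This implies uniform
integrability.

(iii) For fixed $y$, the laws of $z_n$ and $z_n+y$ are at total
variation distance $o(1)$. So (i) shows that $P_{r,x}$ is stationary for
almost every $x$.

For each $k$, the kernel $\mathcal J(k,\xi)$ is bounded and tends to $0$
as $|\xi|\to\infty$. This follows from the Riemann--Lebesgue lemma,
except for $k=-1$, where the integral is a multiple of a sine-type
integral and one integrates by parts. Therefore the joint factorial
moments of the bead counts in two bounded regions factorize as one
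region moves to infinity along the lines. By Hadamard's inequality these
moments determine the law. So $\mathcal B_E$ is mixing under
translations along the lines.

A shift-invariant event for $g$ does not depend on which bead of line
$0$ is marked. It is thus an event for $\mathcal B_E$ that is invariant
under these translations. It has probability $0$ or $1$, and hence
$\Pi_E$-probability $0$ or $1$.
\end{proof}

\section{Homogenization of the linear program}\label{sec:hom}

In this section $(\omega_n)$ is any locally ergodic sequence on
$\Omega$, with limit $(P_x)$. For a height $u$ on $n\Omega$ and a
continuum height $f$ on $\Omega$, put
\[
 C_n(u)=\sum_{\text{edges $e$ of }n\Omega}\omega_n(e)\,\mu[u](e),
 \qquad
 \mathcal C(f)=\int_\Omega\sigma(P_x,\mu[f](x))\,dx .
\]

\subsection{The lower bound on the cost}

\begin{proposition}\label{prop:liminf}
Let $\mathcal E_n$ be events with $\Prob(\mathcal E_n)\ge\eta>0$. Let
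$u_n$ be random heights on $n\Omega$ such that
$n^{-1}\E[u_n(n\,\cdot)\mid\mathcal E_n]\to f$ uniformly. Then
\[
 \liminf_{n\to\infty}n^{-2}\E[C_n(u_n)\mid\mathcal E_n]\ge\mathcal C(f).
\]
\end{proposition}

\begin{proof}
Set $\mu[u_n]=0$ on edges outside $n\Omega$. Conditionally on
$\mathcal E_n$, the triples
\[
 \bigl(z_n/n,\ \omega_n(z_n+\cdot),\ \mu[u_n](z_n+\cdot)\bigr)
\]
are tight. Pass to a subsequence that realizes the lower limit and along
which they converge in law to some $(x,\omega,\mu)$. Then $x$ is uniform
in $\Omega$, and $\mu=\mu[u]$ for a height $u$ on $\Z^2$. We claim that
for almost every $x$, the conditional law of $(\omega,\mu)$ is a
competitor in \eqref{eq:sigma} for $P_x$ and the slope $\mu[f](x)$.

It is stationary, because a fixed shift changes the law of $z_n$ by
$o(1)$ in total variation. Its $\omega$-marginal is at most
$\eta^{-1}P_x$. A stationary law that is absolutely continuous with
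respect to an ergodic one equals it, so this marginal is $P_x$. Finally,
for smooth $\psi$ compactly supported inside $\Omega$, summation by
parts gives
\[
 \E\bigl[\psi(z_n/n)\,\mu[u_n](z_n)\mid\mathcal E_n\bigr]
 \longrightarrow\frac1{|\Omega|}\int_\Omega\psi\,\mu[f].
\]
So $\E[\mu(0)\mid x]=\mu[f](x)$, which proves the claim. By Fatou's
lemma, the lower limit is at least
$|\Omega|\,\E[\omega(0)\cdot\mu(0)]\ge\mathcal C(f)$.
\end{proof}

\subsection{The upper bound on the cost}

Let $Q_m=[0,m]^2$. For a height $\varphi$ on $Q_m$ define
\[
 \mathcal M_m(\omega,\varphi)=\min\Bigl\{
 \sum_{z\in\{0,\dots,m-1\}^2}\omega(z)\cdot\mu[u](z):\
 u\text{ a height on }Q_m,\ u=\varphi\text{ on }\partial Q_m\Bigr\}.
\]
This is at most the sum of $|\omega(z)|$ over the box, and it is
unchanged when a constant is added to $\varphi$. It is also jointly
continuous. Indeed, suppose that $u$ is a competitor for $\varphi$ and
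that $\|\varphi-\varphi'\|_\infty\le\varepsilon$. Then
$\med(u-\varepsilon,\varphi',u+\varepsilon)$ is a competitor for
$\varphi'$ within $\varepsilon$ of $u$.

Write $\chi_s(i,j)=-s_1i-s_2j$ for the affine height of slope $s$, and
$K^\circ$ for the relative interior of $K$.

\begin{lemma}\label{lem:cell}
If $P$ is stationary and ergodic with finite mean, and $s\in K^\circ$,
then
\[
 \limsup_{m\to\infty}m^{-2}\,\E_P\mathcal M_m(\omega,\chi_s)\le\sigma(P,s).
\]
\end{lemma}

\begin{proof}
Take a minimizing pair in \eqref{eq:sigma} and replace $\mu$ by
$\E[\mu\mid\omega]$. This preserves the constraints, which are linear,
and the cost. The new $\mu$ is a shift-covariant function of $\omega$,
so it is ergodic. Write $\mu=\mu[u]$ with $u(0)=0$.

The functions $m^{-1}(u-\chi_s)(m\,\cdot)$ on $[0,1]^2$ are uniformly
Lipschitz and vanish at $0$. By the ergodic theorem, almost surely the
integrals of their gradients over each rational rectangle tend to zero.
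By Arzel\`a--Ascoli, $\max_{Q_m}|u-\chi_s|=o(m)$ almost surely.

Let $\eta=\min_ks_k>0$, and let $d_m$ be the distance to $\partial Q_m$
in the triangular lattice. Then $\chi_s\pm\eta d_m$ are heights, so
\[
 u_m=\med(\chi_s-\eta d_m,\ u,\ \chi_s+\eta d_m)
\]
is a competitor for $\mathcal M_m(\omega,\chi_s)$. It equals $u$ outside
a boundary layer of width $o(m)$. So for each $x\in(0,1)^2$, we have
$\mu[u_m]=\mu$ at $\lfloor mx\rfloor$ with probability tending to one.
The law of $\omega(\lfloor mx\rfloor)$ is fixed and integrable. By
dominated convergence, $m^{-2}$ times the expected cost of $u_m$ tends
to $\E[\omega(0)\cdot\mu(0)]=\sigma(P,s)$.
\end{proof}

\begin{proposition}\label{prop:limsup}
Let $f$ be a continuum height with $\mu[f]\in K^\circ$ almost
everywhere, and let $\varepsilon>0$. There are random heights $u_n$ on
$n\Omega$ that equal $f_n=nf(\cdot/n)$ on the boundary, stay within a
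constant of $f_n$, and satisfy
\[
 \limsup_{n\to\infty}n^{-2}\E C_n(u_n)\le\mathcal C(f)+\varepsilon .
\]
\end{proposition}

\begin{proof}
Fix $m$, and take a uniformly random lattice translate of the grid of
$m\times m$ boxes. In each box contained in $n\Omega$, replace $f_n$ by
a measurably chosen minimizer with the same boundary values. The result
$u_n$ is a height, equals $f_n$ on $\partial(n\Omega)$, and is within
$2m$ of $f_n$. The $O(mn)$ remaining edges have expected cost $o(n^2)$,
by uniform integrability. Therefore
\[
 \E C_n(u_n)=m^{-2}\sum_{z:\ z+Q_m\subset n\Omega}
 \E\mathcal M_m\bigl(\omega_n(z+\cdot),f_n(z+\cdot)\bigr)+o(n^2).
\]

At every point $x$ where $f$ is differentiable,
$\mu[f_n](\lfloor nx\rfloor+y)\to\mu[f](x)$ for each fixed $y$.
Approximate $\mu[f]$ in $L^1$ by continuous functions and use (i). It
follows that $(\omega_n(z_n+\cdot),\mu[f_n](z_n+\cdot))$ converges in
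law to the pair formed by $\omega$ and the constant field $\mu[f](x)$.
By continuity of $\mathcal M_m$ and uniform integrability,
\[
 n^{-2}\E C_n(u_n)\longrightarrow
 \int_\Omega m^{-2}\,\E_{P_x}\mathcal M_m(\omega,\chi_{\mu[f](x)})\,dx .
\]
The integrand is bounded by the integrable function
$\E_{P_x}|\omega(0)|$. By Lemma~\ref{lem:cell} and the reverse Fatou
lemma, the integral is at most $\mathcal C(f)+\varepsilon$ for large
$m$.
\end{proof}

\subsection{The finite-volume surface tension}

\begin{corollary}\label{cor:finite}
Let $P$ be stationary and ergodic with finite mean, and let
$s\in K^\circ$. Let $r_n\to\infty$ with $r_n=o(n)$. Let $c_n$ be the
least cost of an integer height on $Q_n$ that is within $r_n$ of
$\chi_s$, up to an additive constant. Then
$n^{-2}\E_Pc_n\to\sigma(P,s)$.
\end{corollary}

\begin{proof}
The constant sequence $\omega_n=\omega$ is locally ergodic on $[0,1]^2$.
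Proposition~\ref{prop:liminf}, with $f=\chi_s$, bounds the lower limit.
Proposition~\ref{prop:limsup} gives real heights within a constant of
$\chi_s$. By \eqref{eq:round}, each has an integer rounding of no
greater cost. This bounds the upper limit.
\end{proof}

The same proof works for patches of other shapes. By a diagonal
argument, one may also take $r_n=\varepsilon n$ and let
$\varepsilon\to0$ after $n\to\infty$. If closeness is imposed only on
the boundary of the patch, apply Proposition~\ref{prop:liminf} to a
subsequential limit $f$ and then use Jensen's inequality.

\begin{remark}[Agreement with \cite{Nar26}]\label{rem:same}
The environment at $x$ in \cite{Nar26} is the fixed-index local limit of
the gaps, labelled by their means $\rho_r(x)$. Averaging a fixed-index
limit over the index gives the limit in Lemma~\ref{lem:local}. So that
environment is ours for almost every $x$. The three lozenge weights
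there are $0$, $-g_2/2$ and $-g_3/2$, the negatives of our costs.

For interior slopes, the tension $\sigma^{\rm sym}_\diamond$ of
\cite{Nar26} is the limit in Corollary~\ref{cor:finite}, and it extends
continuously to $\partial K$. Our $\sigma(P,\cdot)$ is convex and lower
semicontinuous, hence continuous along segments in $K$. The two tensions
therefore agree on all of $K$, and $\mathcal S_p$ is the functional of
\cite{Nar26}.
\end{remark}

\section{The limit at rational points}

To apply Proposition~\ref{prop:limsup} we need one admissible height
with interior slopes.

\begin{lemma}\label{lem:strict}
There is $f^*\in\A(p)$ with $\mu[f^*_r]\in K^\circ$ almost everywhere,
for $r=1,2,3$.
\end{lemma}

\begin{proof}
Put
\[
 L_1=(1-\alpha-I)_+,\qquad
 L_2=(\gamma+\delta-\max\{I,J-\beta\})_+,\qquad
 L_3=(\gamma+\delta-J)_+ .
\]
Substitution shows that $L$ and $U$ belong to $\A(p)$, and that
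$0\le L<U\le1$ in the interior of each $R_r$. The functions
$\zeta_r=-(I+rJ)/5$ agree across the seams, and have slopes
$\frac15(1,r,4-r)\in K^\circ$. Let
\[
 f^*=\frac12\int_0^2\med(L,\ t+\zeta,\ U)\,dt .
\]
Each integrand lies in $\A(p)$, and hence so does $f^*$. At an interior
point $x$, the integrand coincides with $t+\zeta$ near $x$ for an
interval of $t$ of length $U(x)-L(x)>0$. So the slope of $f^*$ is an
average of points of $K$ that gives positive weight to a point of
$K^\circ$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $p$ be an interior rational point, and let $n\to\infty$ with
$np\in\Z^4$. Then $n^{-2}O_n(np)\to\Phi(p)$ in $L^1$, and the supremum
in \eqref{eq:Phi} is attained.
\end{theorem}

\begin{proof}
\emph{The fixed and seam terms.} By (B), $n^{-2}D_n\to S_{p,0}$ in
$L^1$. Define $\bar B_n$ by replacing $\lambda^r_{1,k}$ and
$-\lambda^r_{k,k}$ in $B_n$ by $2\ell_r\sqrt{nk}$. Since
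$0\le\theta_{r,k}\le1$, (B) gives
$\E\sup_u|B_n(u)-\bar B_n(u)|=o(n^2)$.

The function $\bar B_n$ is deterministic and affine. If
$n^{-1}u_n(n\,\cdot)\to f$ uniformly, then the bounded seam derivatives
converge weakly, and so $n^{-2}\bar B_n(u_n)\to S_{\rm seam}(f)$. By
Theorem~\ref{thm:exact}, it remains to show that
\[
 Y_n=S_{p,0}+n^{-2}\max_{u\in\A_n(p)}
    \Bigl\{\bar B_n(u)-\sum_rC_{n,r}(u_r)\Bigr\}
\]
converges to $\Phi(p)$ in $L^1$. Lemma~\ref{lem:local} lets us use
Section~\ref{sec:hom} on each $R_r$.

\emph{Lower bound.} Let $f\in\A(p)$ and $0<\varepsilon<1$. The height
$f^\varepsilon=(1-\varepsilon)f+\varepsilon f^*$ has slopes in
$K^\circ$. Apply Proposition~\ref{prop:limsup} on each polygon. The
boundary values are kept, so the three resulting heights form an element
of $\A_n(p)$. By concavity,
\[
 \liminf\E Y_n\ge\mathcal S_p(f^\varepsilon)-3\varepsilon
 \ge(1-\varepsilon)\mathcal S_p(f)
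     +\varepsilon\mathcal S_p(f^*)-3\varepsilon .
\]
Hence $\liminf\E Y_n\ge\Phi(p)$.

\emph{Upper bound.} Let $u_n$ be a measurably chosen maximizer. Let
$\mathcal E_n$ be any events whose probabilities are bounded away from
zero along a subsequence. The interpolations of
$n^{-1}\E[u_n(n\,\cdot)\mid\mathcal E_n]$ lie in the compact convex set
$\A(p)$. Along a further subsequence they converge to some $f\in\A(p)$.
Along that subsequence, Proposition~\ref{prop:liminf} gives
\begin{equation}\label{eq:upper}
 \limsup\E[Y_n\mid\mathcal E_n]\le\mathcal S_p(f)\le\Phi(p).
\end{equation}
For $\mathcal E_n=\{Y_n>\Phi(p)+\varepsilon\}$ this is impossible. So
the probabilities of these events tend to zero.

The costs are nonnegative, so $Y_n$ is bounded above by a constant.
Hence $\E(Y_n-\Phi(p))_+\to0$. With the lower bound, this gives
convergence in $L^1$. Finally, take $\mathcal E_n$ to be the whole space
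in \eqref{eq:upper}. The limit $f$ is then a maximizer.
\end{proof}

\section{Extension to the closed tetrahedron}

\begin{lemma}\label{lem:lip}
Let $y\in\mathsf S_{n-1}$.
\begin{enumerate}
\item[(a)] If $y_0=0$ and $1\le s<t\le4$, then
$|W(y+e_t)-W(y+e_s)|\le\sum_r\|X_r\|$.
\item[(b)] In all cases $W(y+e_1)\ge W(y+e_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We saw in Section~\ref{sec:terms} that \eqref{eq:hive} holds
throughout $1234$. Consider the increment $W(y+e_{r+1})-W(y+e_r)$, where
$r\in\{1,2,3\}$. By \eqref{eq:hive}, it does not decrease when a unit of
$y$ is moved from a third coordinate to coordinate $r$. It does not
increase when the unit is moved to coordinate $r+1$. So it lies between
two increments along the edge with vertices $r,r+1$. By \eqref{eq:H},
these are eigenvalues of $X_r$. Sum over $s\le r<t$.

(b) Apply \eqref{eq:oct} with indices $0<1<2<l$, where $l=3$ or $4$. It
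shows that $W(y+e_1)-W(y+e_0)$ does not increase when a unit is moved
from coordinate $l$ to coordinate $2$. So we may assume that
$y_3=y_4=0$. The increment is then
\[
 H([i,j+1]_1)-H([i,j]_1)=\sum_{q\le i}(\lambda^1_{q,j+1}-\lambda^1_{q,j})
\]
for some $i,j$, which is nonnegative by interlacing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $v\in\Z_{\ge0}^4$ with sum $n$, put $O(v)=O_n(v)/\sqrt n$. This is
the value of $W$ for the matrices $\ell_rM_r^{[n]}$. Put
$\Lambda_n=\sum_r\ell_r\|M_r^{[n]}\|$. By (B),
$\Lambda_n/\sqrt n\to2\sum_r\ell_r$ in $L^1$. Since $W(x)$ uses only the
levels up to $n-x_0$, Lemma~\ref{lem:lip}(b) says that
$O(v+e_1)\ge O(v)$.

Let $p$ be an interior rational point with denominator $q$. For any $n$,
put $N=q\lfloor n/q\rfloor$ and $v_n=Np+(n-N)e_1$. By
Lemma~\ref{lem:lip},
\[
 O(Np)\le O(v_n)\le O(Np+qe_1)\le O((N+q)p)+q\Lambda_{N+q}.
\]
Theorem~\ref{thm:rational} applies at both ends. Hence
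$n^{-2}O_n(v_n)\to\Phi(p)$ in probability along all integers $n$.

The interpolation defining $\mathcal F_n$ uses finitely many shapes of
simplex. So by Lemma~\ref{lem:lip}(a), there is a constant $\Gamma$ such
that $\mathcal F_n$ is $\Gamma$-Lipschitz with probability tending to
one. It follows that $\mathcal F_n(p)\to\Phi(p)$ in probability at every
interior rational point, and that $\Phi$ is $\Gamma$-Lipschitz on these
points. They are dense, so $\Phi$ has a unique Lipschitz extension to
$\mathsf T$.

Let $\mathcal N$ be a finite $\varepsilon$-net of interior rational
points. With probability tending to one,
\[
 \sup_{\mathsf T}|\mathcal F_n-\Phi|
 \le\max_{\mathcal N}|\mathcal F_n-\Phi|+2\Gamma\varepsilon
 \le(2\Gamma+1)\varepsilon .
\]
This proves uniform convergence. The last assertion follows from it and
the continuity of $\Phi$.
\end{proof}

\begin{remark}[Means and variances]
Since $O_n(ne_1)=0$, Lemma~\ref{lem:lip}(a) gives
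$|O_n|\le n\sum_r\|X_r\|$. By (B), the convergence in
Theorem~\ref{thm:main} therefore holds in every $L^q$, $q<\infty$. In
particular $n^{-2}\E O_n(v_n)\to\Phi(p)$ and
$\operatorname{Var}O_n(v_n)=o(n^4)$, as in \cite{Nar26}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANvM}
M.~Adler, E.~Nordenstam and P.~van Moerbeke,
The Dyson Brownian minor process,
\emph{Ann. Inst. Fourier} 64 (2014); arXiv:1006.2956.

\bibitem{ABGL}
A.~Alekseev, A.~Berenstein, A.~Gurenkova and Y.~Li,
Multiple Horn problems for planar networks and invertible matrices,
arXiv:2503.05277.

\bibitem{APS}
A.~Alekseev, M.~Podkopaeva and A.~Szenes,
The Horn problem and planar networks, arXiv:1207.0640.

\bibitem{AGZ}
G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An Introduction to Random Matrices},
Cambridge University Press, 2010.

\bibitem{Bar}
Yu.~Baryshnikov, GUEs and queues,
\emph{Probab. Theory Related Fields} 119 (2001), 256--274.

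\bibitem{BSS}
L.~Berlyand, E.~Sandier and S.~Serfaty,
A two scale $\Gamma$-convergence approach for random non-convex
homogenization, arXiv:1601.04344.

\bibitem{Bou}
C.~Boutillier, The bead model and limit behaviors of dimer models,
\emph{Ann. Probab.} 37 (2009), 107--142.

\bibitem{CKP}
H.~Cohn, R.~Kenyon and J.~Propp,
A variational principle for domino tilings,
\emph{J. Amer. Math. Soc.} 14 (2001), 297--346.

\bibitem{DG}
M.~Duerinckx and A.~Gloria,
Stochastic homogenization of nonconvex unbounded integral functionals
with convex growth, arXiv:1507.05000.

\bibitem{FG}
V.~Fock and A.~Goncharov,
Moduli spaces of local systems and higher Teichm\"uller theory,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 103 (2006), 1--211.

\bibitem{GV}
I.~Gessel and G.~Viennot,
Binomial determinants, paths, and hook length formulae,
\emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{KTW}
A.~Knutson, T.~Tao and C.~Woodward,
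A positive proof of the Littlewood--Richardson rule using the octahedron
recurrence, \emph{Electron. J. Combin.} 11 (2004), R61.

\bibitem{KMT}
A.~Krieger, G.~Menz and M.~Tassy,
Homogenization of the variational principle for discrete random maps,
arXiv:1710.11330.

\bibitem{Nar25}
H.~Narayanan,
On the limit of random hives with GUE boundary conditions,
arXiv:2502.06414.

\bibitem{Nar26}
H.~Narayanan,
Limit of the octahedron recurrence with GUE boundary data,
arXiv:2610.09121.

\bibitem{NST}
H.~Narayanan, S.~Sheffield and T.~Tao,
Sums of GUE matrices and concentration of hives from correlation decay
of eigengaps, arXiv:2306.11514.

\bibitem{Tao}
T.~Tao,
On the distribution of eigenvalues of GUE and its minors at fixed index,
arXiv:2412.10889.

\end{thebibliography}

\end{document}
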